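\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\NSym}{\mathrm{NSym}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\conv}{conv}

\title[Trees rooted up to their leaves]{Linear relations on $P$-partition enumerators and trees rooted up to their leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $P$-partition enumerator $K_P$ is the quasisymmetric generating function for order-preserving maps from a poset $P$ to the positive integers. Hasebe and Tsujie proved that it distinguishes rooted trees and asked whether it distinguishes all posets whose Hasse diagram is a tree. We do not settle this question in full. We prove it for trees that become rooted when their leaves are deleted: each such tree is distinguished from every other tree. We also give a necessary condition for equality that applies to all connected posets. By using linear relations to reduce to trees without three-element chains, we show that $K_P$, even modulo products, determines the volume of the root polytope of $P$.
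\end{abstract}

\maketitle

\section{Introduction}

The $P$-partition enumerator $K_P$ is a quasisymmetric function attached to a finite poset $P$, introduced by Gessel \cite{Ges} following Stanley. Different posets can have the same enumerator, and McNamara and Ward \cite{MW} began the study of when this happens. Motivated by Stanley's question on chromatic symmetric functions of trees \cite{Sta}, Hasebe and Tsujie \cite[Problem 6.1]{HT} asked whether $K_P$ distinguishes posets whose Hasse diagram is a tree. Aval, Djenabou and McNamara \cite{ADM} conjectured that it does, and checked this up to $11$ elements.

The conjecture is known for rooted trees, by Hasebe and Tsujie \cite{HT}; see also Zhou \cite{Zho}. Liu and Weselcouch showed that $K_P$ distinguishes series-parallel posets \cite{LW21}, posets of width two, and posets with certain Greene shapes \cite{LW20}. See \cite[Section 3]{ADM} for a survey.

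The general conjecture is not proved here. Our main result establishes it for a class of trees that properly contains the rooted ones.

\begin{thm}\label{main}
Let $T$ be a tree poset. Suppose that the poset obtained by deleting all leaves of $T$ has a greatest element or a least element. If $T'$ is any tree poset with $K_{T'}=K_T$, then $T'\cong T$.
\end{thm}

In other words, the non-leaf vertices form an arbitrary rooted tree, and each pendant edge may point in either direction. These posets have unbounded width and height, and they are usually not series-parallel.

The proof has two steps. We first use linear relations to express $K_P$, modulo products, as a sum of enumerators of trees in which every element is minimal or maximal. We then construct a linear functional that is constant on those trees. This gives a result about all connected posets, refined in Theorem \ref{volume}.

\begin{thm}\label{main2}
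For a connected poset $P$, the class of $K_P$ modulo products determines the normalized volume of the root polytope of $P$. In particular, this class is nonzero.
\end{thm}

In the second step we introduce a variable that only maximal elements can use. It turns the contribution of the leaves pointing away from the root into a free parameter, and a telescoping identity then recovers a product over the branches at the root. The factors are irreducible by Theorem \ref{main2}, and we finish by unique factorization, as Hasebe and Tsujie do for rooted trees.

Several ingredients have close precedents. Liu and Weselcouch \cite{LW21} proved that $K_P$ is irreducible for connected $P$. The use of cone valuations to obtain relations between posets is taken from Boussicault, F\'eray, Lascoux and Reiner \cite{BFLR}. The triangulations we use are those of Postnikov \cite{Pos} and M\'esz\'aros \cite{Mes}.

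Section 2 fixes notation and states the conjecture. Section 3 gives the linear relations, and Section 4 proves Theorem \ref{main2}. Section 5 extracts the product over branches, and Section 6 proves Theorem \ref{main}.

\section{Preliminary}

All posets are finite. A \emph{tree poset} is a poset whose Hasse diagram is a tree, and a \emph{leaf} is a vertex of degree one in that diagram. We write $u\lessdot v$ if $v$ covers $u$, and $\Max(P)$ for the set of maximal elements of $P$. Define
$$K_P=\sum_{f}\ \prod_{v\in P}x_{f(v)},$$
where $f$ runs over the maps $P\to\{1,2,\ldots\}$ with $f(u)\le f(v)$ whenever $u\le v$.

\begin{conj}[\cite{HT,ADM}]\label{conj}
If $T$ and $T'$ are tree posets with $K_T=K_{T'}$, then $T\cong T'$.
\end{conj}

The conjecture is often stated for strictly order-preserving maps. The two enumerators determine each other, and $K_P$ also determines the enumerator of the dual poset \cite[Section 3]{MW}.

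Let $\QSym$ be the Hopf algebra of quasisymmetric functions over $\Q$, with monomial basis $M_\alpha$ and fundamental basis $F_\alpha$. It is a polynomial ring \cite{MR}. Let $\D$ be the span of all products of two homogeneous elements of positive degree, and write $[P]$ for the class of $K_P$ modulo $\D$. Since $K$ is multiplicative on disjoint unions, $[P]=0$ for disconnected $P$.

The coefficient of $M_\alpha$ in $K_P$ is the number of chains of order ideals $\emptyset=I_0\subset\cdots\subset I_\ell=P$ with $|I_j\setminus I_{j-1}|=\alpha_j$. Hence
\begin{equation}\label{coproduct}
\Delta K_P=\sum_{I}K_I\otimes K_{P\setminus I},
\end{equation}
where $I$ runs over the order ideals of $P$.

Let $\chi_z$ be the linear map that sends $F_{(1^n)}$ to $z^n$ and every other $F_\alpha$ to $0$. The function $K_P$ is the sum of the fundamental functions of the linear extensions of $P$, read in a natural labeling \cite{Ges}. So $\chi_z(K_P)=z^{|P|}$ if $P$ is an antichain, and $\chi_z(K_P)=0$ otherwise. The complement of an ideal is an antichain exactly when it consists of maximal elements. Therefore
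\begin{equation}\label{strict}
K_P(x\mid z):=(\mathrm{id}\otimes\chi_z)\Delta K_P=\sum_{A\subseteq\Max(P)}z^{|A|}K_{P\setminus A}(x).
\end{equation}

The next lemma is a special case of results in \cite{LW20}.

\begin{lem}\label{principal}
The function $K_P$ determines $|\Max(P)|$. For each $k$ it also determines the number of $k$-element ideals of $P$ with exactly one maximal element.
\end{lem}

\begin{proof}
Set $x=(1,0,0,\ldots)$ and $z=w-1$ in \eqref{strict}. The result is $w^{|\Max(P)|}$, which proves the first claim. The coefficient of $w^1$ defines a linear functional $\mu$ on $\QSym$ with $\mu(K_P)=1$ if $|\Max(P)|=1$ and $\mu(K_P)=0$ otherwise. Take the part of \eqref{coproduct} whose first factor has degree $k$. Apply $\mu$ to the first factor and evaluate the second at $(1,0,0,\ldots)$. This gives the second claim.
\end{proof}

\section{Linear relations from root polytopes}

In this section $P$ is a connected poset with $n\ge2$ elements. Let $\{e_v\}$ be the standard basis of $\mathbb{R}^P$. The \emph{root polytope} of $P$ is
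$$R_P=\conv\big(\{0\}\cup\{e_u-e_v : u<v\}\big).$$
It has dimension $n-1$, and $0$ is one of its vertices. Volume is normalized with respect to the lattice generated by the vectors $e_u-e_v$. A triangulation of $R_P$ is \emph{central} if it uses only vertices of $R_P$ and every maximal simplex contains $0$. A pulling triangulation that starts at $0$ is an example.

For a directed forest $F$ with vertex set $P$, let $\sigma_F$ be the convex hull of $0$ and the vectors $e_u-e_v$ for the edges $u\to v$ of $F$. We regard $F$ as a poset in which $u<v$ for each edge $u\to v$. We call $F$ \emph{alternating} if no vertex has both an incoming and an outgoing edge. The following lemma is standard \cite{Pos}.

\begin{lem}\label{alternating}
In a central triangulation of $R_P$, every simplex containing $0$ equals $\sigma_F$ for an alternating forest $F$. The maximal simplices correspond to trees, and each has normalized volume $1$.
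\end{lem}

\begin{proof}
It suffices to treat a maximal simplex. Its nonzero vertices are $n-1$ linearly independent vectors $e_u-e_v$. They are therefore the edges of a spanning tree, and they form a basis of the lattice.

The facet opposite to $0$ lies in no other maximal simplex, so it lies on the boundary of $R_P$. Hence there is $\omega\in\mathbb{R}^P$ with $\omega_u-\omega_v\le1$ for all $u<v$, with equality on the edges of the tree. Two edges $u\to v\to w$ would give $u<w$ and $\omega_u-\omega_w=2$, which is impossible.
\end{proof}

\begin{proposition}\label{relation}
Let $\mathcal S$ be the set of alternating trees that index the maximal simplices of a central triangulation of $R_P$. Then
$$[P]=\sum_{S\in\mathcal S}[S].$$
\end{proposition}

\begin{proof}
For a poset $Q$ on the ground set of $P$, let $C_Q$ be the cone spanned by the vectors $e_u-e_v$ with $u<_Qv$. The cones $C_S$ with $S\in\mathcal S$ cover $C_P$. The intersection of two or more of them is $C_F$, where $F$ is the spanning forest of their common edges. This forest is disconnected. By inclusion--exclusion there are integers $a_F$ with
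$$\mathbf 1_{C_P}=\sum_{S\in\mathcal S}\mathbf 1_{C_S}+\sum_{F\text{ disconnected}}a_F\,\mathbf 1_{C_F}.$$

A linear relation among indicator functions of closed convex cones remains true when each cone is replaced by its polar \cite[Chapter IV, Section 1]{Bar}. The polar of $C_Q$ is
$$\{f\in\mathbb{R}^P : f(u)\le f(v)\text{ for all }u<_Qv\}.$$
Evaluate the polar relation at a point $f$ with positive integer coordinates, multiply by $\prod_v x_{f(v)}$, and sum over all such $f$. We obtain
$$K_P=\sum_{S\in\mathcal S}K_S+\sum_Fa_FK_F,$$
and each $K_F$ lies in $\D$.
\end{proof}

\begin{example}\label{chain}
Let $P$ be the chain $1<2<3$. Then $R_P$ is a parallelogram, and its central triangulation has two triangles. They correspond to the trees $V=\{1\to2,\ 1\to3\}$ and $\Lambda=\{1\to3,\ 2\to3\}$. The relation is
$$K_P=K_V+K_\Lambda-F_{(1)}F_{(2)}.$$
\end{example}

\section{The volume theorem}

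The goal of this section is the following refinement of Theorem \ref{main2}. For an alternating tree $S$ with at least two vertices, let $p(S)$ be its number of minimal elements.

\begin{thm}\label{volume}
For each $n\ge2$ there is a linear map $\varphi:\QSym_n\to\Q[a]$ that vanishes on $\D\cap\QSym_n$ and has the following property. For every connected poset $P$ with $n$ elements and every central triangulation of $R_P$,
$$\varphi(K_P)=\sum_{S\in\mathcal S}a^{p(S)}.$$
In particular, $\varphi(K_P)|_{a=1}$ is the normalized volume of $R_P$.
\end{thm}

We work with words in two letters $X$ and $Y$, and we declare the words to be orthonormal in $\Q\langle X,Y\rangle$. If the elements of a poset $Q$ are colored $X$ and $Y$, let $W_Q$ be the sum of the color words of all linear extensions of $Q$. In an alternating tree we always color the minimal elements $X$ and the maximal elements $Y$.

\begin{lem}\label{transfer}
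Let $L$ be a homogeneous Lie polynomial in $X,Y$ of degree $n\ge2$. There is a linear functional $\xi$ on $\QSym_n$ that vanishes on $\D\cap\QSym_n$ and satisfies $\xi(K_S)=\langle L,W_S\rangle$ for every alternating tree $S$ with $n$ vertices.
\end{lem}

\begin{proof}
The graded dual of $\QSym$ is the free associative algebra $\NSym=\Q\langle h_1,h_2,\ldots\rangle$, in which the products $h_{\alpha_1}\cdots h_{\alpha_\ell}$ form the basis dual to the $M_\alpha$ \cite{MR}. Its primitive elements vanish on $\D$. Put $h(y)=\sum_{k\ge0}h_ky^k$ with $h_0=1$. Define an algebra map $\theta:\NSym\to\Q\langle X,Y\rangle$ by
$$\theta(h(y))=e^{yX}e^{yY}.$$

Let $B$ be a subposet of $S$ with $i$ elements colored $X$ and $j$ elements colored $Y$. Exactly $i!\,j!$ linear extensions of $B$ have color word $X^iY^j$, so $\langle\theta(h_{i+j}),W_B\rangle=1$. Now cut each linear extension of $S$ into consecutive blocks of sizes $\alpha_1,\ldots,\alpha_\ell$. This shows that $\langle\theta(h_{\alpha_1}\cdots h_{\alpha_\ell}),W_S\rangle$ counts the chains of ideals of $S$ with increments $\alpha$. By linearity,
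\begin{equation}\label{theta}
\xi(K_S)=\langle\theta(\xi),W_S\rangle\qquad\text{for all }\xi\in\NSym.
\end{equation}

Since $\Delta h(y)=h(y)\otimes h(y)$, the coefficients of $h'(y)h(y)^{-1}$ are primitive. With $Z=X+Y$ we have
$$\theta\big(h'(y)h(y)^{-1}\big)=X+e^{y\ad X}(Y)=e^{y\ad X}(Z).$$
So the image of the primitive elements contains the Lie algebra $\mathfrak n$ generated by the elements $(\ad X)^k(Z)$ with $k\ge0$. This Lie algebra is stable under $\ad X$ and $\ad Z$, so it is an ideal of the free Lie algebra on $X$ and $Z$. It contains $Z$, so the quotient is spanned by $X$. Hence $\mathfrak n$ contains every homogeneous Lie polynomial of degree at least $2$.

Thus $L=\theta(\xi)$ for a primitive $\xi$ of degree $n$, and \eqref{theta} finishes the proof.
\end{proof}

To construct a suitable Lie polynomial we use Greene's rational function \cite{Gre}. For a permutation $\pi$ of $\{1,\ldots,n\}$, put
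$$\psi(\pi)=\prod_{i=1}^{n-1}\frac1{t_{\pi_i}-t_{\pi_{i+1}}}.$$
For a poset $Q$ on $\{1,\ldots,n\}$, let $\psi(Q)$ be the sum of $\psi(\pi)$ over the linear extensions $\pi$ of $Q$.

\begin{thm}[\cite{Gre,BF,BFLR}]\label{greene}
If $Q$ is disconnected, then $\psi(Q)=0$. If $Q$ is a tree poset, then $\psi(Q)=\prod_{u\lessdot v}(t_u-t_v)^{-1}$.
\end{thm}

\begin{lem}\label{lie}
Let $p,q\ge1$. There is a Lie polynomial $L_{p,q}$, of degree $p$ in $X$ and degree $q$ in $Y$, such that $\langle L_{p,q},W_S\rangle=1$ for every alternating tree $S$ with $p$ minimal and $q$ maximal elements.
\end{lem}

\begin{proof}
Let $n=p+q$. Color $1,\ldots,p$ with $X$ and $p+1,\ldots,n$ with $Y$. For a word $w$ with $p$ letters $X$ and $q$ letters $Y$, let $\rho_w$ be the sum of $\psi(\pi)$ over all permutations $\pi$ with color word $w$.

The function $\rho_w$ is invariant under exchanging two variables of the same color. So the polynomial $\rho_w\prod_{i<j}(t_i-t_j)$ changes sign under such an exchange, and it is divisible by every $t_i-t_j$ with $i$ and $j$ of the same color. The denominator of $\rho_w$ therefore involves only differences of variables of different colors. Hence $\rho_w$ is defined at the point $\mathbf t$ with $t_1=\cdots=t_p=1$ and $t_{p+1}=\cdots=t_n=0$. Set
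$$L_{p,q}=\frac1{p!\,q!}\sum_w\rho_w(\mathbf t)\,w.$$

For any colored poset $Q$ with $p$ elements of color $X$ and $q$ of color $Y$,
\begin{equation}\label{sym}
\sum_w\langle W_Q,w\rangle\,\rho_w=\sum_\beta\psi(\beta(Q)),
\end{equation}
where $\beta$ runs over the $p!\,q!$ color-preserving bijections $Q\to\{1,\ldots,n\}$. Indeed, as $\beta$ varies, a fixed linear extension of $Q$ is carried exactly once to each permutation with the same color word.

First take $Q$ to be a disjoint union of two nonempty colored chains. Then $W_Q$ is the shuffle product of their words, and \eqref{sym} is zero by Theorem \ref{greene}. So $L_{p,q}$ is orthogonal to all proper shuffles, which means that it is a Lie polynomial \cite[Theorem 3.1]{Reu}.

Now take $Q=S$. By Theorem \ref{greene}, every summand on the right of \eqref{sym} has the value $1$ at $\mathbf t$. This gives $\langle L_{p,q},W_S\rangle=1$.
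\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
Let $\xi_p$ be the functional that Lemma \ref{transfer} attaches to $L_{p,n-p}$, and put $\varphi=\sum_{p=1}^{n-1}a^p\xi_p$. For an alternating tree $S$ we have $\xi_p(K_S)=1$ if $p=p(S)$, by Lemma \ref{lie}. For other $p$ we have $\xi_p(K_S)=0$, since the degrees in $X$ differ. So $\varphi(K_S)=a^{p(S)}$. The theorem now follows from Proposition \ref{relation} and Lemma \ref{alternating}.
\end{proof}

The one-element poset has $K_P=M_{(1)}\notin\D$. So Theorem \ref{main2} is proved, and we record the part needed later.

\begin{cor}\label{nonzero}
If $P$ is a nonempty connected poset, then $K_P\notin\D$.
\end{cor}

\begin{rmk}
Menous, Novelli and Thibon \cite{MNT} constructed a Catalan family of Lie idempotents using polyhedral cones. We expect the functionals $\xi_p$ to agree with that family up to normalization. We have not checked this and do not use it.
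\end{rmk}

\section{Trees with a summit}

\begin{definition}
A \emph{summit} of a poset is a maximal element that lies above every non-maximal element.
\end{definition}

\begin{lem}\label{recognize}
The function $K_P$ determines whether $P$ has a summit.
\end{lem}

\begin{proof}
Let $n=|P|$ and $m=|\Max(P)|$. An ideal with exactly one maximal element has the form $\{v:v\le r\}$, and it contains at most one element of $\Max(P)$. So it has at most $n-m+1$ elements, with equality exactly when $r$ is a summit. Now apply Lemma \ref{principal}.
\end{proof}

For the rest of this section, $T$ is a tree poset with at least two elements and a summit $r$. We root the Hasse diagram at $r$. The path from any $v<r$ to $r$ is a saturated chain, so the parent of $v$ covers $v$.

Every element not below or equal to $r$ is maximal. Its lower covers all lie in the connected set $\{v:v\le r\}$, so it has only one of them, because $T$ is a tree. Such an element is therefore a leaf, and we call it a \emph{bud}. The children of an element $v\le r$ are its lower covers and the buds that cover it. Let $b(v)$ be the number of these buds, and let $T_v$ be the subtree formed by $v$ and its descendants. Note that $b(r)=0$.

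Let $t$ be a new variable of degree one. Put $s_0=0$ and $s_i=x_1+\cdots+x_i$. For $v<r$, define polynomials $G_v$ recursively by
\begin{equation}\label{G}
G_v(x_1,\ldots,x_N)=\sum_{i=1}^Nx_i\,(t-s_{i-1})^{b(v)}\prod_{u\lessdot v}G_u(x_1,\ldots,x_i).
\end{equation}

Expanding the recursion gives a sum over maps from $T_v$ to $\{1,\ldots,N\}\cup\{*\}$. The elements other than buds receive numerical values in an order-preserving way, and a value $i$ has weight $x_i$. A bud either receives $*$, with weight $t$, or a value $j$ strictly smaller than that of its parent, with weight $-x_j$. These conditions depend only on the relative order of the values. So \eqref{G} defines a homogeneous element $G_v\in\QSym[t]$ of degree $|T_v|$.

\begin{proposition}\label{product}
The function $K_T$ determines the product $g=\prod_{u\lessdot r}G_u\in\QSym[t]$.
\end{proposition}

\begin{proof}
For $N\ge0$, let
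$$\Phi_N=K_T(x_1,\ldots,x_N\mid t-s_N).$$
By \eqref{strict}, this polynomial depends only on $K_T$. It is a sum over order-preserving assignments in which the non-maximal elements take values in $\{1,\ldots,N\}$, while each maximal element may also take one further, larger value of weight $t-s_N$.

A bud whose parent has the value $i$ contributes
$$x_i+\cdots+x_N+(t-s_N)=t-s_{i-1}.$$
By induction, the assignments on $T_u$ in which $u$ has value at most $i$ have total weight $G_u(x_1,\ldots,x_i)$. Write $g_i=g(x_1,\ldots,x_i)$. Summing over the value of $r$, we get
$$\Phi_N=\sum_{i=1}^Nx_ig_i+(t-s_N)g_N.$$
It follows that
\begin{equation}\label{telescope}
\Phi_N-\Phi_{N-1}=(t-s_{N-1})(g_N-g_{N-1}).
\end{equation}
Since $r$ has a lower cover, $g_0=0$. So \eqref{telescope} determines every $g_N$, and hence $g$.
\end{proof}

\begin{example}
Let $T$ be the four-element zigzag $u<r>v<d$. Then $r$ is a summit and $d$ is a bud. We have $G_u=M_{(1)}$ and $G_v=tM_{(1)}-M_{(1,1)}$. For $N=1$ we find $\Phi_1=x_1^2t^2$ and $g_1=x_1^2t$, in agreement with \eqref{telescope}.
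\end{example}

\section{The conjecture for trees rooted up to their leaves}

It remains to read the tree from the product in Proposition \ref{product}. The ring $\QSym[t]$ is a polynomial ring over $\Q$, so it has unique factorization. Let $\varepsilon:\QSym[t]\to\Q$ be evaluation at $t=1$ and $x=(1,0,0,\ldots)$. By \eqref{G} we have $\varepsilon(G_v)=1$.

\begin{lem}\label{irreducible}
Each $G_v$ is irreducible in $\QSym[t]$.
\end{lem}

\begin{proof}
The substitution $t=M_{(1)}$ turns $t-s_{i-1}$ into $\sum_{j\ge i}x_j$. Hence
$$G_v|_{t=M_{(1)}}=K_{T_v}.$$
Every term of $G_v$ has positive degree in the variables $x_i$. It follows that $G_v|_{t=0}\equiv K_{T_v}$ modulo $\D$. By Corollary \ref{nonzero}, $G_v|_{t=0}\notin\D$.

Suppose that $G_v=AB$ with $A$ and $B$ nonconstant. Since $G_v$ is homogeneous, $A$ and $B$ are homogeneous of positive degree. Then $G_v|_{t=0}=A|_{t=0}\,B|_{t=0}$ lies in $\D$, a contradiction.
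\end{proof}

\begin{lem}\label{branches}
Let $T$ and $T'$ be tree posets with summits $r$ and $r'$, and let $v<r$ and $v'<r'$. If $G_v=G_{v'}$, then there is an isomorphism $T_v\to T'_{v'}$ that sends $v$ to $v'$.
\end{lem}

\begin{proof}
We use induction on $|T_v|$. By \eqref{G}, the coefficient of $x_{N+1}^1$ in $G_v(x_1,\ldots,x_{N+1})$ is
$$(t-s_N)^{b(v)}\prod_{u\lessdot v}G_u(x_1,\ldots,x_N).$$
This holds for every $N$. Therefore $G_v=G_{v'}$ implies
$$(t-M_{(1)})^{b(v)}\prod_{u\lessdot v}G_u=(t-M_{(1)})^{b(v')}\prod_{u'\lessdot v'}G_{u'}.$$

All the factors are irreducible, by Lemma \ref{irreducible}. We have $\varepsilon(t-M_{(1)})=0$ and $\varepsilon(G_u)=\varepsilon(G_{u'})=1$. So no $G_u$ or $G_{u'}$ is a scalar multiple of $t-M_{(1)}$, and two of them are proportional only if they are equal. Unique factorization gives $b(v)=b(v')$ and a bijection $u\mapsto u'$ between the lower covers with $G_u=G_{u'}$.

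By induction, $T_u\cong T'_{u'}$ for each pair, with $u$ sent to $u'$. These isomorphisms, together with any bijection between the buds at $v$ and the buds at $v'$, give the required isomorphism.
\end{proof}

\begin{thm}\label{summit}
Let $T$ be a tree poset with a summit. If $T'$ is any tree poset with $K_{T'}=K_T$, then $T'\cong T$.
\end{thm}

\begin{proof}
We may assume $|T|\ge2$. Let $r$ be a summit of $T$. By Lemma \ref{recognize}, $T'$ has a summit $r'$. Proposition \ref{product} gives
$$\prod_{u\lessdot r}G_u=\prod_{u'\lessdot r'}G_{u'}.$$
By Lemma \ref{irreducible}, unique factorization and the normalization $\varepsilon(G_u)=1$, there is a bijection $u\mapsto u'$ with $G_u=G_{u'}$. Lemma \ref{branches} gives an isomorphism $T_u\to T'_{u'}$ sending $u$ to $u'$ for each pair. Together with $r\mapsto r'$, these form an isomorphism $T\to T'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
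Passing to dual posets if necessary, we may assume that the non-leaf elements of $T$ have a greatest element $w$. A non-maximal leaf is covered by a non-leaf element. So every non-maximal element of $T$ is at most $w$. Any maximal element $r\ge w$ is then a summit, and Theorem \ref{summit} applies.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{main} extends to disjoint unions.

\begin{cor}
Let $P$ be a disjoint union of tree posets, each of which either has at most two elements or satisfies the hypothesis of Theorem \ref{main}. If $P'$ is any disjoint union of tree posets with $K_{P'}=K_P$, then $P'\cong P$.
\end{cor}

\begin{proof}
By Corollary \ref{nonzero}, or by \cite{LW21}, the enumerators of the components are irreducible. Each has the value $1$ at $(1,0,0,\ldots)$. So unique factorization pairs the components of $P$ with components of $P'$ having the same enumerator. Components with at most two elements are determined by their size, and Theorem \ref{main} handles the rest.
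\end{proof}

Conjecture \ref{conj} is not proved in general, and it is easy to say where the argument stops. In a tree rooted at a maximal element, each branch $C$ attached above its parent contributes its full enumerator $K_C$ to the recursion. In Section 5 every such branch is a single leaf, so the only quantity of this kind is $M_{(1)}$. The extra variable in \eqref{strict} lets us replace it by the free parameter $t$. Larger branches would require further independent parameters, and we do not know how to obtain them from $K_T$. Theorem \ref{volume} has no such restriction: two trees forming a counterexample to the conjecture must have the same polynomial $\sum_{S\in\mathcal S}a^{p(S)}$.

\end{document}
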